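\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lemm}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{rem}[df]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[The image of the Torelli group in the skein algebra]
{The image of the Torelli group in the Kauffman bracket skein algebra}
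\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Zariski closure of the Torelli group in the completed Kauffman
bracket skein algebra of a surface of genus at least three with connected boundary.
It consists of the mirror invariant elements of order at least three whose image in a
quantum torus is linear. This gives the rational images of all the skein Johnson
homomorphisms, with no stable range. We give applications to homology spheres of
Heegaard genus three and to the dynamics on $SU(2)$ character varieties.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{Jo1}, Johnson defined the first of a sequence of homomorphisms which
approximate the Torelli group, and it has been a basic problem to find their images.
Hain \cite{Ha} proved that the rational image is generated in degree one.
Morita \cite{Mo} and Enomoto and Satoh \cite{ES} found equations which it satisfies,
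and Kawazumi and Kuno \cite{KK} obtained such equations from the Turaev cobracket.
Naef and Willwacher \cite{NW} describe the cokernel by graph complexes when the genus
is large compared with the degree. For a fixed surface, no description in all degrees
seems to be known.

The problem has a quantum counterpart. Let $\Sigma$ be a compact connected oriented
surface of genus $g\geq 3$ with non-empty connected boundary, $\I$ its Torelli group
and $H=H_1(\Sigma,\Q)$. In \cite{T3}, Tsuji constructed an embedding
\begin{equation*}
\zeta:\I\to (F^3\hS,\mathrm{bch})
\end{equation*}
into the completed Kauffman bracket skein algebra $\hS$ of $\Sigma$. Putting
$\I^{(n)}=\zeta^{-1}(F^n\hS)$, we get the skein Johnson homomorphisms
$\I^{(n)}/\I^{(n+1)}\hookrightarrow F^n\hS/F^{n+1}\hS$. Tsuji identified the case $n=3$
with the first Johnson homomorphism, and announced that the case $n=4$ is the second
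one together with the core of the Casson invariant. In this paper we determine the
rational image for every $n$ and every $g\geq3$.

We write $h=\log(-A)$ and $\nu=A^{-1}-A$. Let $\widehat T$ be the completed Weyl algebra
generated over $\Q[[h]]$ by $H$, with $uv-vu=2h\,\omega(u,v)$, where $\omega$ is the
intersection form. A framing of $\Sigma$ gives an algebra homomorphism
$\chi:\hS\to\widehat T$ such that
\begin{equation*}
\chi(c)=-2\cosh\bigl([c]+2h\,\rot(c)\bigr)
\end{equation*}
for every simple closed curve $c$. We denote the mirror image of $x\in\hS$ by $\bar x$.
Our main result, Theorem \ref{thm_main}, says that the closure of the $\Q$-span of
$\zeta(\I)$ is exactly
\begin{equation*}
P\Sk=\{x\in F^3\hS \mid \bar x=x,\ \ \chi(x)\in\nu\,(H\oplus\Q h)\}.
\end{equation*}
Equivalently, $\zeta(\I)$ is Zariski dense in $P\Sk$. In particular, for $n\geq5$,
\begin{equation*}
(\I^{(n)}/\I^{(n+1)})\otimes\C\simeq J_n\oplus J_{n-4}\oplus J_{n-8}\oplus\cdots .
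\end{equation*}
Here $J_m=0$ for $m\leq 2$. For $m\geq3$, we take the sum of the Schur modules
$S_\lambda H_\C$ over the partitions $\lambda_1\geq\lambda_2\geq\lambda_3\geq0$ of $m$ into
three parts of the same parity. To get $J_m$, we remove one copy of $S^mH_\C$ if $m$ is
even and one copy of $S^{m-2}H_\C$ if $m$ is odd. For odd $m\geq5$ the removed module is the
target of Morita's trace. For the closed surface this trace condition disappears
(Corollary \ref{cor_closed}).

We give two applications. First, the coefficients of the invariant of integral homology
spheres which Tsuji \cite{T4} built from $\zeta$ are algebraically independent, even on
the homology spheres of Heegaard genus at most three (Corollary \ref{cor_z}). Second,
after rescaling near the trivial $SU(2)$ representation, every term of the lower central
series of $\I$ approximates every invariant Hamiltonian isotopy with compact support in the
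irreducible locus (Theorem \ref{thm_dyn}). Hence every term of the Johnson filtration
of a closed surface of genus $g\geq3$ contains a pseudo-Anosov element which is not ergodic
on the $SU(2)$ character variety. Goldman \cite{Go} asked for non-ergodic pseudo-Anosov
elements on closed surfaces. KAM theory was used for the punctured torus in
\cite{Br} \cite{FGLM}, and Saadi \cite{Sa} has related examples with invariant functions
in low genus.

Several of our tools come from earlier work. The map $\chi$ is the rank one case of the
state sums of Jaeger \cite{Ja} and Turaev \cite{Tu}, which quantize the Turaev cobracket.
For the torus it appears in \cite{FG}. So the equation for $P\Sk$ is a quantum form of
the obstruction in \cite{KK}, and our contribution is that it is sufficient.
Habiro and Massuyeau \cite{HM} related the Torelli group to Weyl algebras by weight systems,
and Karuo and Tsuji \cite{KT} computed the graded HOMFLY-PT skein algebra.
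Proposition \ref{prop_gr} is an analogue of these results. The passage from Lie algebras to
diffeomorphisms follows the method of Anders\'en and Lempert \cite{AL}.

Section 2 collects the results which we quote. Section 3 proves the main theorem and
then the applications.

\begin{rem}
Our results are rational. We do not determine the lattices $\I^{(n)}/\I^{(n+1)}$,
the case $g=2$, or the images of the classical Johnson homomorphisms.
\end{rem}

\tableofcontents

\section{Definitions and Review}
We put $\pi=\pi_1(\Sigma)$ and fix a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H$, with
$\omega(a_i,b_i)=1$. We denote the lower central series of $\I$ by $\gamma_k\I$.

\subsection{The skein algebra and the embedding $\zeta$}The Kauffman bracket skein algebra $\Sk$ of $\Sigma$ is a free $\Q[A^{\pm1}]$-module on the
multicurves without trivial components. Its Lie bracket is $[x,y]=(xy-yx)/\nu$.
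Let $\mathfrak a$ be the ideal generated by $A+1$ and the elements $c+2$, where $c$ is a simple
closed curve, and let $\hS$ be the $\mathfrak a$-adic completion.
Tsuji's filtration is given by $F^1=F^2=\mathfrak a$,
\begin{equation*}
F^3=\mathfrak a^2+\mathrm{span}_\Q\{c_1-c_2\mid \{c_1,c_2\}\text{ is a bounding pair}\},
\end{equation*}
and $F^n=\mathfrak aF^{n-2}$ for $n\geq4$. We use the same symbols for the closures in $\hS$.
For a simple closed curve $c$, let
\begin{equation*}
L(c)=\frac{\nu}{4h}\bigl(\mathrm{arccosh}(-c/2)\bigr)^2-\nu h\in F^2 .
\end{equation*}

\begin{thm}[\cite{T1} \cite{T2} \cite{T3}]\label{thm_tsuji}
We have $F^mF^n\subset F^{m+n}$, $[F^m,F^n]\subset F^{m+n-2}$ and an equivariant isomorphism
$F^3/F^4\simeq\wedge^3H$. The Dehn twist $t_c$ acts on $\hS$ by $\exp(\mathrm{ad}\,L(c))$.
There is an injective homomorphism $\zeta:\I\to(F^3,\mathrm{bch})$ with
$\zeta(t_{c_1}t_{c_2}^{-1})=L(c_1)-L(c_2)$ for bounding pairs. Modulo $F^4$ it is the first
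Johnson homomorphism $\tau$.
\end{thm}

Recall that the bounding pair maps generate $\I$ and that $\tau(\I)$ spans $\wedge^3H$.

The mirror map $x\mapsto\bar x$ is the anti-automorphism which inverts $A$ and fixes the
multicurves. It preserves the filtration and changes the signs of $h$ and $\nu$.
Hence it preserves the Lie bracket and fixes each $L(c)$.

\subsection{Quantization of the representation variety}
\begin{thm}[\cite{Bu} \cite{PS} for (1), \cite{FR} \cite{AGS} \cite{BFK} for (2)]\label{thm_gauge}
\leavevmode
\begin{enumerate}
\item The map $c\mapsto-\tr_c$ is an isomorphism from $\C\otimes\Sk/(A+1)$ onto the ring of
conjugation invariant regular functions on $\Hom(\pi,SL_2(\C))$.
\item There is a topologically free $\C[[h]]$-algebra $\mathcal L$, which is a module algebra
over $U_h(\mathfrak{sl}_2)$, such that $\mathcal L/h\mathcal L$ is the ring of formal functions on
$\Hom(\pi,SL_2(\C))$ at the trivial representation, with the conjugation action.
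The value of its Poisson bracket at this point is a non-zero multiple of the tensor
product of $\omega$ and the trace form. The map in (1) lifts to a homomorphism
$\Phi$ from $\Sk$ to the invariants of $\mathcal L$, with $\Phi(A)=-e^h$.
\end{enumerate}
\end{thm}

Here $\mathcal L$ is the algebra of gauge fields on a spine of $\Sigma$ with one vertex, whose
underlying module is the full dual of $U_h(\mathfrak{sl}_2)^{\otimes 2g}$, and $\Phi$ is the Wilson
loop map. The ordered monomials in $h$ and in lifts of $6g$ local coordinates
form a topological basis of $\mathcal L$.

\subsection{Invariants of vectors in dimension three}
Let $W$ be the $\C[\hbar]$-algebra generated by $H\otimes\C^3$ with the following relations.
For $u\in H_\C$ we write $\vv u=(u^1,u^2,u^3)$ for the corresponding triple of generators, and we require
\begin{equation*}
u^iv^j-v^ju^i=\hbar\,\omega(u,v)\,\delta_{ij}.
\end{equation*}
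The generators have degree $1$ and $\hbar$ has degree $2$. We put $[x,y]=(xy-yx)/\hbar$,
$\W=W^{SO_3}$ and $\OO=\W/\hbar\W$. The induced Poisson bracket on $W/\hbar W$ is denoted by
$\{\ ,\ \}$. The elements $\vv u\cdot\vv u$ span a Lie algebra
$\mathfrak s=[\W_2,\W_2]\simeq\mathfrak{sp}(H_\C)$, and bracketing with $\mathfrak s$ is the natural action.

By the first fundamental theorem, $\OO$ is generated by the inner products
$\vv u\cdot\vv v$ and the determinants $|u,v,w|=\vv u\cdot(\vv v\times\vv w)$.
So $\W_1=0$ and $\W_3=\OO_3=\wedge^3H_\C$. A product of two determinants is a Gram
determinant, so $\W_n=\W_2\W_{n-2}$ for $n\geq4$. Moreover $\OO_n=\bigoplus S_\lambda H_\C$,
where $\lambda$ runs over the partitions of $n$ into three non-negative parts of the same parity.
See \cite{Ho} for these facts.

The moment map $\vv m=\sum_i\vv a_i\times\vv b_i$ Poisson commutes with $\OO$. We have
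\begin{align}
\{|u,v,w|,\vv z\}&=\omega(u,z)\,\vv v\times\vv w+\omega(v,z)\,\vv w\times\vv u
+\omega(w,z)\,\vv u\times\vv v,\label{eq_det}\\
\{\vv u\cdot\vv m,\vv z\}&=\omega(u,z)\,\vv m+\vv z\times\vv u.\label{eq_push}
\end{align}
We put $\vv x=\vv a_1$, $\vv y=\vv a_1\times\vv a_2$ and
\begin{gather*}
\alpha=\vv x\cdot\vv x,\qquad\beta=\vv x\cdot\vv m,\qquad\kappa=\vv m\cdot\vv m,\\
d=\vv y\cdot\vv a_3,\qquad e_1=\vv y\cdot\vv y,\qquad
e_2=\vv y\cdot(\vv x\times\vv m),\qquad e_3=\vv y\cdot\vv m.
\end{gather*}

\begin{lemm}\label{lemm_hw}
These seven elements generate the algebra $R\subset\OO$ spanned by the highest weight vectors
for $\mathfrak s$. A monomial in them generates a symmetric power of $H_\C$ if and only if it
involves only $\alpha$, $\beta$ and $\kappa$.
\end{lemm}

\begin{proof}
The symplectic invariants in $W/\hbar W$ are generated by the components of $\vv m$.
The whole ring is spanned by products of invariants and harmonics, and the highest weight
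vectors of the harmonics are the polynomials in $d$ and the components of $\vv x$ and $\vv y$
\cite[Chapter 3]{Ho}. Taking $SO_3$-invariants, we find that $R$ is generated by $d$ and the
invariants of the three vectors $\vv x,\vv y,\vv m$. Since $\vv x\cdot\vv y=0$, this is our list.
The weights of $\vv m,\vv x,\vv y,d$ are $0,(1),(1,1),(1,1,1)$, which gives the second claim.
\end{proof}

In a sum $\sum_u$, the letter $u$ runs over the symplectic basis, and we put $a_i^*=b_i$ and
$b_i^*=-a_i$. For $z\in H_\C$ and any vectors $\vv p,\vv q$ with entries in $W/\hbar W$, we have
\begin{equation}\label{eq_sums}
\begin{gathered}
\sum_u\omega(u,u^*)=2g,\qquad \sum_u\omega(z,u^*)u=z=\sum_u\omega(u,z)u^*,\\
\sum_u\vv u\times\vv u^*=2\vv m,\qquad
\sum_u(\vv p\cdot\vv u)(\vv q\cdot\vv u^*)=(\vv p\times\vv q)\cdot\vv m,\\
\sum_{v,w}\bigl(\vv p\cdot(\vv v\times\vv w)\bigr)\bigl(\vv q\cdot(\vv v^*\times\vv w^*)\bigr)
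=2(\vv p\cdot\vv m)(\vv q\cdot\vv m).
\end{gathered}
\end{equation}
The last formula says that the skew matrix $(\sum_uu^iu^{*j})$ has cofactor matrix $(m^im^j)$.

\section{Torelli groups and Weyl algebras}

\subsection{The definition of $P\Sk$}
In this subsection we construct $\chi$ and show that $\zeta(\I)\subset P\Sk$.
We fix a framing of $\Sigma$, and denote by $\rot$ the rotation number with respect to it.
We choose the sign of $\omega$ so that, if $c$ lies over $c'$, the oriented smoothing of $cc'$ has
coefficient $A^{\omega([c],[c'])}$. Let $T$ be the $\Q[h]$-algebra generated by $H$ with
$uv-vu=2h\,\omega(u,v)$, graded by $\deg H=1$ and $\deg h=2$. Then $\widehat T$ is its completion.

\begin{lemm}\label{lemm_chi}
There is an algebra homomorphism $\chi:\Sk\to\widehat T$ with $\chi(A)=-e^h$ and
$\chi(c)=-2\cosh([c]+2h\,\rot(c))$ for every simple closed curve $c$.
\end{lemm}

\begin{proof}
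Consider the quantum torus with basis $X^u$, $u\in H_1(\Sigma,\Z)$, and product
$X^uX^v=A^{\omega(u,v)}X^{u+v}$. For a multicurve $c$, we put
\begin{equation*}
\chi'(c)=\sum_o(-A^2)^{\rot(c,o)}X^{[c,o]},
\end{equation*}
where $o$ runs over the orientations of $c$. A trivial circle gives $-A^2-A^{-2}$, so $\chi'$ is a
well-defined linear map on $\Sk$.

Let $c$ lie over a multicurve $c'$ and cross it at right angles. We expand $\chi'(cc')$ by the skein
relation, and collect the terms which give the same orientations to the edges of $c\cup c'$.
Let $s^4=-A^2$, so that a quarter turn has weight $s^{\pm1}$. At each crossing two edges come in.
If they are adjacent, both strands keep their orientations. Then only the oriented smoothing
occurs, and its two turns cancel. If they are opposite, both smoothings occur. The total weight
is $As^2+A^{-1}s^{-2}$ or $As^{-2}+A^{-1}s^2$, according to which of $c$ and $c'$ is
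incoming, and the second weight is $0$.

Thus, in a non-zero term, the points where $c$ changes orientation are all sinks or all sources.
Since $c$ is closed, there are no such points. The remaining terms add up to $\chi'(c)\chi'(c')$.

By \cite{Jo2}, there is a quadratic refinement $q$ of $\omega$ modulo $2$ with
$q([c])=\rot(c)+1$ for simple closed curves. We obtain $\chi$ by composing $\chi'$ with the
homomorphism $X^u\mapsto(-1)^{q(u)}e^u$.
\end{proof}

Let $\{c_1,c_2\}$ be a bounding pair, oriented so that $[c_1]=[c_2]=u$, and put $r_i=\rot(c_i)$.
By the Poincar\'e--Hopf theorem, $|r_1-r_2|$ is twice the genus of the subsurface they bound.
Up to terms of higher degree,
\begin{equation}\label{eq_lead}
\chi(c+2)=-[c]^2,\qquad\chi(c_1-c_2)=-4(r_1-r_2)\,hu.
\end{equation}
So $\chi$ preserves the filtrations and extends to $\hS$. We also have
$\chi(\bar x)=\chi(x)^\dagger$, where $\dagger$ is the anti-automorphism of $\widehat T$ which is $-1$ on
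$H\oplus\Q h$, as we see by checking on simple closed curves.

\begin{df}
We put $P\Sk=\{x\in F^3\hS\mid\bar x=x,\ \chi(x)\in\nu\,(H\oplus\Q h)\}$.
\end{df}

\begin{lemm}\label{lemm_incl}
The space $P\Sk$ is a closed Lie subalgebra which contains $\zeta(\I)$.
\end{lemm}

\begin{proof}
Since $(\nu u\cdot\nu v-\nu v\cdot\nu u)/\nu=2\nu h\,\omega(u,v)$, it is a closed Lie subalgebra, and hence a
group under $\mathrm{bch}$. We have $\chi(L(c))=\frac{\nu}{4h}([c]+2h\,\rot(c))^2-\nu h$. So
\begin{equation*}
\chi(L(c_1)-L(c_2))=\nu\bigl((r_1-r_2)u+(r_1^2-r_2^2)h\bigr)
\end{equation*}
for a bounding pair, and these elements generate $\zeta(\I)$.
\end{proof}

\subsection{The graded skein algebra}
We now translate the problem into invariant theory.

\begin{prop}\label{prop_gr}
There is an isomorphism of graded algebras $\C\otimes\gr\,\hS\simeq\W$ which sends $\nu$ to $\hbar$
and preserves the brackets.
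\end{prop}

\begin{proof}
In $\mathcal L$ we give degree $1$ to the coordinates and degree $2$ to $h$. Let $G^n$ be the closed span
of the ordered monomials of degree at least $n$. Commutators are divisible by $h$, so this is an
algebra filtration. By Theorem \ref{thm_gauge} we have $\gr\,\mathcal L\simeq W$ with $\nu\mapsto\hbar$,
after scaling the trace form.

The generators of $U_h(\mathfrak{sl}_2)$ act by derivations twisted by automorphisms which are the
identity modulo $h$. They preserve $G^1$, since the trivial representation is fixed by conjugation.
So they preserve each $G^n$ and induce the usual action of $\mathfrak{so}_3$ on $W$. Hence the leading
term of any $\Phi(x)$ lies in $\W$. Since $\W_1=0$, we get $\Phi(\mathfrak a)\subset G^2$, and $\Phi$ extends
to $\hS$.

The Taylor series of $\tr_c-2$ begins with a fixed non-zero multiple of $\vv u\cdot\vv u$, where $u=[c]$.
If a bounding pair is represented by $r\prod_i[v_i,w_i]$ and $r$, the difference of the traces begins with a fixed
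non-zero multiple of $\sum_i|r,v_i,w_i|$. It follows that $\Phi(F^3)\subset\C h+G^3$. The symplectic group
has no coinvariants in $\wedge^3H$, so the Dehn twist formula gives $F^3=[F^2,F^3]+F^4$.
Therefore $\Phi(F^3)\subset G^3$, and $\Phi(F^n)\subset G^n$ for all $n$.
The two Taylor series show that $\gr\,\Phi$ maps onto $\W_2$ and $\W_3$, and hence onto $\W$.

Let $\hS_\C$ be the completion of $\C\otimes\Sk$. By Theorem \ref{thm_gauge} (1) and Luna's slice theorem,
$\Phi$ identifies $\hS_\C/h\hS_\C$ with the invariant formal functions. So $\Phi$ is injective modulo $h$.
As $\mathcal L$ has no $h$-torsion, $\Phi$ is injective on $\hS_\C$. Suppose that $\Phi(x)\in G^n$.
By the surjectivity of $\gr\,\Phi$ and successive approximation, there is $y\in F^n\hS_\C$ with
$\Phi(y)=\Phi(x)$. Then $x=y$. This proves that $\gr\,\Phi$ is injective.
\end{proof}

We keep the symbols $\bar x$ and $\chi$ for the induced maps on $\W$, and write $\hbar=2h$ in $T$.
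The mirror map sends $\hbar$ to $-\hbar$ and is the identity modulo $\hbar$. It fixes $\W_3$ and
$\mathfrak s=[\W_2,\W_2]$.

By (\ref{eq_lead}), $\chi(\vv u\cdot\vv u)$ is a fixed non-zero multiple of $u^2$ modulo $\hbar$.
Since $\chi$ preserves brackets, $\chi(\vv u\cdot\vv u)=u^2$. So $\chi$ is $\mathfrak s$-equivariant.
As an $\mathfrak s$-module, $T_\C=\bigoplus_{j,k}\hbar^jS^kH_\C$. By (\ref{eq_lead}) again,
\begin{equation*}
\chi(\W_3)=\hbar H_\C,\qquad\chi(\beta)=c_0\hbar a_1\quad\text{with }c_0\neq0.
\end{equation*}

Let $\J\subset\W$ be the kernel of $\chi$. It is an ideal for both the product and the bracket, and is
stable under the mirror map. Since $T$ has no $\hbar$-torsion, $J=\J/\hbar\J$ is a Poisson ideal of $\OO$.
Regarding $\alpha$ and $\beta$ as elements of $\mathfrak s$ and $\W_3$, we have
\begin{equation}\label{eq_Q}
\beta^2-c_0^2\hbar^2\alpha\in\J_6.
\end{equation}

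\begin{lemm}\label{lemm_J}
The space $J\cap R$ is spanned by the monomials in the seven generators other than $\alpha^i$ and
$\alpha^i\beta$, $i\geq0$. Hence $\OO_n/J_n\simeq S^nH_\C$ for even $n$, and
$\OO_n/J_n\simeq S^{n-2}H_\C$ for odd $n\geq3$.
\end{lemm}

\begin{proof}
Only symmetric powers occur in $T_\C$, so $d,e_1,e_2,e_3\in J$. An $\mathfrak s$-invariant lift of $\kappa$ is sent
to a multiple of $\hbar^2$, so $\kappa\in J$. By (\ref{eq_Q}), $\beta^2\in J$.

The degree of $\alpha^i\beta^j\kappa^k\hbar^l$ exceeds its weight $2i+j$ by $2j+4k+2l$. Hence each of $\alpha^i$ and
$\alpha^i\beta$ spans the highest weight vectors of $\W$ with its degree and weight. Their images
$a_1^{2i}$ and $c_0\hbar a_1^{2i+1}$ under $\chi$ are not zero.
\end{proof}

In particular $J_n=0$ for $n\leq2$, and $J_3$ is the kernel of the contraction $\wedge^3H_\C\to H_\C$.
An equivariant map $H_\C^{\otimes k}\to S^lH_\C$ is zero if $k<l$ and symmetric if $k=l$.
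So we obtain the following.

\begin{cor}\label{cor_sym}
Modulo $J$, the product $(\vv u\cdot\vv v)(\vv w\cdot\vv z)$ is symmetric in $u,v,w,z$, and
$(\vv u\cdot\vv v)(\vv w\cdot\vv m)$ is symmetric in $u,v,w$. The elements
$(\vv u\times\vv v)\cdot\vv m$ and $(\vv u\cdot\vv m)(\vv v\cdot\vv m)$ lie in $J$.
\end{cor}

\subsection{Generation modulo $\hbar$}
This subsection contains the main computation.

\begin{prop}\label{prop_classical}
We have $J=J_3+\{\OO_3,J\}$.
\end{prop}

We put $B=\{\OO_3,J\}$, which is an $\mathfrak s$-submodule of $J$. It suffices to show that $B$ contains
every monomial of Lemma \ref{lemm_J} except $d$. This is done in the next two lemmas.

\begin{lemm}
Every monomial other than $d$ which involves $d$, $e_1$, $e_2$ or $e_3$ lies in $B$.
\end{lemm}

\begin{proof}
Let $D=\{d,\cdot\}$. By (\ref{eq_det}), this derivation kills every $\vv a_i$ and sends $\vv b_3$ to $\vv y$.
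It also kills $\vv m$, and therefore $R$. So $R'=R\cap D(J)$ is an ideal of $R$ contained in $B$.
Since $D(\vv x\cdot\vv b_3)=0$, we have
\begin{align*}
e_1&=D(\vv b_3\cdot\vv y),&
\alpha d&=D\bigl(\alpha(\vv a_3\cdot\vv b_3)-(\vv x\cdot\vv a_3)(\vv x\cdot\vv b_3)\bigr),\\
e_2&=D\bigl((\vv b_3\times\vv x)\cdot\vv m\bigr),&
\beta d&=D\bigl(\beta(\vv a_3\cdot\vv b_3)-(\vv a_3\cdot\vv m)(\vv x\cdot\vv b_3)\bigr),\\
\beta e_3&=D\bigl(\beta(\vv b_3\cdot\vv m)\bigr),&
\alpha e_3&=D\bigl(\alpha(\vv b_3\cdot\vv m)-\beta(\vv x\cdot\vv b_3)\bigr).
\end{align*}
Here $\vv b_3\cdot\vv y\in J_3$, and the other five arguments of $D$ lie in $J$ by Corollary \ref{cor_sym}.
For $f\in\{d,e_3,\kappa\}\subset J$, we also have $fd=D(f\,\vv a_3\cdot\vv b_3)$ and
$fe_3=D(f\,\vv b_3\cdot\vv m)$. Hence $R'$ contains all the monomials in question except possibly $e_3$.
Finally, $e_3=-\{\vv b_3\cdot\vv m,d\}\in B$.
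\end{proof}

\begin{lemm}
If $j\geq2$ or $k\geq1$, then $\alpha^i\beta^j\kappa^k\in B$.
\end{lemm}

\begin{proof}
Since $\kappa$ is central, $\kappa B\subset B$. For $f\in\C[\alpha,\beta,\kappa]\cap J$, we have $\{\beta,f\}=0$, so
$\beta f=\{\beta,f\,\vv a_1\cdot\vv b_1\}\in B$. It remains to treat $\alpha^i\kappa$ and $\alpha^i\beta^2$.

Let $f$ be a polynomial in $\alpha$, with derivative $f'$. We claim that
\begin{align*}
S_1(f)&:=\sum_u\{\vv u\cdot\vv m,\ f\,\vv u^*\cdot\vv m\}=2(g-1)f\kappa+2f'\beta^2,\\
S_2(f)&:=\sum_u\{\vv u\cdot\vv m,\ f\beta\,\vv u^*\cdot\vv x\}=2(g+1)f\beta^2+2\alpha f'\beta^2,\\
S_3(f)&:=\frac16\sum_{u,v,w}\{|u,v,w|,\ f\,|u^*,v^*,w^*|\}=2(g-1)f\kappa+2f'\beta^2.
\end{align*}
We use (\ref{eq_det}), (\ref{eq_push}) and (\ref{eq_sums}). The first formula follows from
\begin{equation*}
\sum_u\{\vv u\cdot\vv m,\vv u^*\}=(2g-2)\vv m,\qquad
\{\vv u\cdot\vv m,\alpha\}=2\omega(u,a_1)\beta.
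\end{equation*}
In the second, differentiating $f$, $\vv u^*$ and the last factor $\vv x$ gives
$2\alpha f'\beta^2$, $(2g-2)f\beta^2$ and $3f\beta^2$. Differentiating $\beta$ gives
$f\,(\alpha\kappa-(\vv x\times\vv m)\cdot(\vv x\times\vv m))=f\beta^2$.
In the third, $\sum_u\{|u,v,w|,\vv u^*\}=(2g-2)\,\vv v\times\vv w$, so differentiating the determinant gives
\begin{equation*}
(g-1)f\sum_{v,w}(\vv v\times\vv w)\cdot(\vv v^*\times\vv w^*)=2(g-1)f\kappa.
\end{equation*}
Differentiating $f$ gives $f'\sum_{v,w}|a_1,v,w|\,|a_1,v^*,w^*|=2f'\beta^2$. This proves the claim.

By Corollary \ref{cor_sym}, $\beta\,\vv u^*\cdot\vv x-\alpha\,\vv u^*\cdot\vv m\in J$. Hence
\begin{equation}\label{eq_rel1}
\tfrac12\bigl(S_2(\alpha^i)-S_1(\alpha^{i+1})\bigr)=g\,\alpha^i\beta^2-(g-1)\alpha^{i+1}\kappa\in B.
\end{equation}
The contraction sends $|u,v,w|$ to $\omega(u,v)w+\omega(v,w)u+\omega(w,u)v$, and $\vv u\cdot\vv m$ to $(g-1)u$.
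Applied to the second factor of
\begin{equation*}
\frac{g-1}6\sum_{u,v,w}|u,v,w|\otimes|u^*,v^*,w^*|-\sum_u(\vv u\cdot\vv m)\otimes(\vv u^*\cdot\vv m),
\end{equation*}
it sends both terms to $(g-1)\sum_u(\vv u\cdot\vv m)\otimes u^*$. So this tensor lies in $\OO_3\otimes J_3$,
and $(g-1)S_3(f)-S_1(f)\in B$. Since $g\neq2$, we get
\begin{equation}\label{eq_rel2}
(g-1)f\kappa+f'\beta^2\in B.
\end{equation}
For $f=1$ this gives $\kappa\in B$. Adding (\ref{eq_rel2}) for $f=\alpha^{i+1}$ to (\ref{eq_rel1}), we get
$(g+i+1)\alpha^i\beta^2\in B$. Then $\alpha^{i+1}\kappa\in B$ by (\ref{eq_rel1}).
\end{proof}

\subsection{The image of $\zeta$}
Let $\mathfrak t\subset\W$ be the complex Lie subalgebra generated by $\W_3$. We put
\begin{equation*}
\K=\{x\in\J\mid\bar x=x\},\qquad
\mathfrak p=\{x\in\W_{\geq3}\mid\bar x=x,\ \chi(x)\in\hbar H_\C\oplus\C\hbar^2\}.
\end{equation*}

\begin{lemm}\label{lemm_quantum}
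We have $\mathfrak t=\mathfrak p$.
\end{lemm}

\begin{proof}
Clearly $\mathfrak t\subset\mathfrak p$ and $\chi(\mathfrak t)=\hbar H_\C\oplus\C\hbar^2$. So it suffices to show that
$\K\subset\mathfrak t$. By Proposition \ref{prop_classical} and induction on the degree,
$\J=\C[\hbar]\J_3+[\W_3,\J]$. Taking the mirror invariant parts, we get
\begin{equation}\label{eq_K}
\K=\C[\hbar^2]\J_3+[\W_3,\K].
\end{equation}
Since $\hbar^2\J_3$ has degree $7$, this gives $\K_n\subset\mathfrak t$ for $n\leq6$.

Consider the $\mathfrak s$-submodule
\begin{equation*}
\mathcal A=\{y\in\W\mid[y,\J]\subset[\W_3,\J]\}.
\end{equation*}
It contains $\W_3$, and is closed under brackets by the Jacobi identity. So it contains $\mathfrak t$.
It is also closed under products, because $\J$ is a two-sided ideal and
\begin{equation*}
[yz,x]=[y,zx]+[z,xy].
\end{equation*}
Hence $\mathcal A$ contains $\beta^2$ as well as the element (\ref{eq_Q}), which lies in $\K_6$.
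It follows that $\hbar^2\alpha\in\mathcal A$, and so $\hbar^2\mathfrak s\subset\mathcal A$. Therefore
\begin{equation*}
\hbar^2\J_3=[\hbar^2\mathfrak s,\J_3]\subset[\W_3,\J].
\end{equation*}
The right side is a $\C[\hbar]$-module with mirror invariant part $[\W_3,\K]$.
So (\ref{eq_K}) becomes $\K=\J_3+[\W_3,\K]$, and $\K\subset\mathfrak t$ follows by induction on the degree.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm_main}
Let $g\geq3$. For every $k\geq1$, the closure of the $\Q$-span of $\zeta(\gamma_k\I)$ is
$P\Sk\cap F^{k+2}$. In particular, the span of $\zeta(\I)$ is dense in $P\Sk$, and the image of $\I$ is
Zariski dense in $P\Sk/(P\Sk\cap F^n)$ for every $n$.
\end{thm}

\begin{proof}
By Lemma \ref{lemm_incl}, $\zeta(\gamma_k\I)\subset P\Sk\cap F^{k+2}$. Let $x\in P\Sk\cap F^n$ with $n\geq k+2$.
Its class in $F^n/F^{n+1}$ lies in $\mathfrak p_n$, which equals $\mathfrak t_n$ by Lemma \ref{lemm_quantum}.
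If $f$ is an iterated commutator of $f_1,\dots,f_{n-2}\in\I$, the class of $\zeta(f)$ is the iterated bracket
of the classes of the $\zeta(f_i)$. These rational vectors span $\mathfrak t_n$.
So $x$ is congruent modulo $P\Sk\cap F^{n+1}$ to an element of the $\Q$-span of $\zeta(\gamma_k\I)$.
Repeating this proves the first claim. The last claim follows because a Zariski closed subgroup of a
unipotent group is a linear subspace in logarithmic coordinates.
\end{proof}

\begin{cor}
The space $(\I^{(n)}/\I^{(n+1)})\otimes\C$ is spanned by the image of $\gamma_{n-2}\I$. For $n\geq5$ it is
isomorphic to $\bigoplus_{j\geq0}J_{n-4j}$ as a symplectic representation.
\end{cor}

\begin{proof}
The proof above identifies this space with $\mathfrak p_n$, which is $\K_n$ for $n\geq5$.
The mirror map acts on $\hbar^j\J/\hbar^{j+1}\J\simeq J$ by $(-1)^j$.
\end{proof}

\subsection{Closed surfaces and homology spheres}
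Let $\Sigma'$ be the closed surface obtained by capping $\Sigma$, and let $p:\hS\to\hS'$ be the surjection onto
its completed skein algebra. We give $\hS'$ the image filtration. Setting $A=-1$ and restricting to the
diagonal representations defines a homomorphism $\chi_0:\hS'\to\widehat T/h\widehat T$, and
$\chi_0p\equiv\chi$ modulo $h$.

\begin{cor}\label{cor_closed}
We have $p(P\Sk)=\{x\in F^3\hS'\mid\bar x=x,\ \chi_0(x)=0\}$. So this space is the closure of the span of
$p\zeta(\I)$.
\end{cor}

\begin{proof}
The left side is contained in the right side. Conversely, we lift $x$ to a mirror invariant $\tilde x\in F^3$.
Then $\chi(\tilde x)$ is $\dagger$-invariant and divisible by $h$. The leading term of any such element lies in
$U=hT_{\mathrm{odd}}+h^2T_{\mathrm{even}}$, since $\dagger$ acts on $h^jS^kH$ by $(-1)^{j+k}$.

The kernel of $p$ is an ideal for the product and the bracket. It contains $c_1-c_2$ for the bounding pairs of genus
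$g-1$. By (\ref{eq_lead}), $\chi(\gr\ker p)$ contains $hH$, and hence also $h^2$.
Since $\chi(\gr\,\hS)\supset T_{\mathrm{even}}$, it contains $U$.

We now approximate successively, averaging with the mirror image at each step. The remainders stay
divisible by $h$, because $\chi(\ker p)\subset h\widehat T$. We obtain a mirror invariant
$y\in F^3\cap\ker p$ with $\chi(y)=\chi(\tilde x)$. Then $\tilde x-y\in P\Sk$ is a lift of $x$.
\end{proof}

We embed $\Sigma'$ in $S^3$ as a Heegaard surface, and denote by $M_f$ the homology sphere obtained by regluing with
$f\in\I$. By \cite{T4}, the Kauffman bracket in $S^3$ gives a map $\iota:\hS\to\Q[[h]]$ with
$\iota(F^{2k})\subset h^k\Q[[h]]$, and
\begin{equation*}
z(M_f)=Z(\zeta(f)),\qquad Z(x)=\sum_{k\geq0}\frac{\iota(x^k)}{k!\,\nu^k},
\end{equation*}
is an invariant of $M_f$. We write $z=1+\sum_{m\geq1}z_mh^m$.

\begin{cor}\label{cor_z}
The invariants $z_1,z_2,\dots$ are algebraically independent on the set of integral homology spheres of Heegaard
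genus at most $3$.
\end{cor}

\begin{proof}
We take $g=3$. Each coefficient of $Z$ is a polynomial function on some $F^3/F^n$. By Theorem \ref{thm_main},
it suffices to show that the coefficients of $h,\dots,h^N$ take arbitrary rational values on $P\Sk$.
The maps $\iota$ and $Z$ factor through $p$.

Let $c$ be a curve on $\Sigma'$ which is an unknot with framing $\pm1$, so that $\iota(c+2)=\mp6h+\cdots$.
We put $x_m=h^{m+1}$ for odd $m$, and $x_m=h^m(c+2)$ for even $m\geq2$. By Corollary \ref{cor_closed},
$x_m\in p(P\Sk)\cap F^{2m+2}$, and $\iota(x_m)$ has order exactly $m+1$. So the coefficient of $h^m$ in
$Z(\sum_{j\leq N} t_jx_j)$ is a non-zero multiple of $t_m$ plus a polynomial in $t_1,\dots,t_{m-1}$.
This proves the claim.
\end{proof}

\subsection{Dynamics near the trivial representation}
We identify $\mathfrak{su}_2$ with $\R^3$ and put $V=\Hom(H,\R^3)$. This is a symplectic vector space, and $\OO$ is its
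ring of complex $SO(3)$-invariant polynomials. Let $V^\circ$ be the set of maps of rank at least $2$.
We fix free generators $\xi_1,\dots,\xi_{2g}$ of $\pi$. For $\varepsilon>0$, we use $x\in V$ as a coordinate for the
$SU(2)$ representation $\xi_i\mapsto\exp(\varepsilon x([\xi_i]))$. We denote the action of $f\in\I$ in this
coordinate by $f_\varepsilon$.

\begin{thm}\label{thm_dyn}
Let $k\geq1$, and let $\varphi$ be the time one map of a smooth time dependent $SO(3)$-invariant Hamiltonian with
compact support in $V^\circ$. Given a compact set $K\subset V$, an integer $r$ and $\delta>0$, for every sufficiently
small $\varepsilon$ there is $f\in\gamma_k\I$ such that $\|f_\varepsilon-\varphi\|_{C^r(K)}<\delta$.
\end{thm}

\begin{proof}
We call a smooth map from an open subset of $V$ to $V$ approximable if it has this property on all compact subsets
of its domain. Compositions and $C^\infty$ limits of approximable maps are approximable.

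For $f\in\I$, the definition of $\tau$ and (\ref{eq_det}) give
$f_\varepsilon=\mathrm{id}+\varepsilon X+O(\varepsilon^2)$, where $X$ is a fixed non-zero multiple of the Hamiltonian vector
field of $\tau(f)\in\OO_3$. Hence an iterated commutator $f$ of length $m\geq k$ satisfies
$f_\varepsilon=\mathrm{id}+\varepsilon^mY+O(\varepsilon^{m+1})$, where $\pm Y$ is the iterated bracket of the vector fields.
By the convergence of Euler's method, $f_\varepsilon^{\lfloor t/\varepsilon^m\rfloor}$ tends to the time $t$ flow of $Y$, in
$C^\infty$ on compact subsets of its domain. By Proposition \ref{prop_classical} and the Trotter product formula,
the flow of every real polynomial in $J_{\geq k+2}$ is therefore approximable.

The polynomial $\rho=\sum_{u,v}(\vv u\times\vv v)\cdot(\vv u\times\vv v)$ is positive on $V^\circ$, and lies in $J_4$ by
Corollary \ref{cor_sym}. Let $F$ be an invariant smooth function with compact support in $V^\circ$. Then $F/\rho^k$ is a
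limit of invariant polynomials, so $F$ is a limit of elements of $\rho^k\OO\subset J_{\geq k+2}$.
Hence its flow is approximable. Finally, $\varphi$ is a limit of compositions of such flows.
\end{proof}

\begin{cor}
For $g\geq3$ and $k\geq1$, there is $f\in\gamma_k\I$ which is pseudo-Anosov on $\Sigma'$ and is not ergodic on the $SU(2)$
character variety of $\Sigma'$.
\end{cor}

\begin{proof}
In our coordinate, the representations of $\pi_1(\Sigma')$ are cut out by an equivariant equation
$\vv m+O(\varepsilon)=0$. On $V^\circ$ the group $SO(3)$ acts freely and $\vv m$ is a submersion. So, near an orbit in
$\vv m^{-1}(0)\cap V^\circ$, the quotients $X_\varepsilon$ of the zero sets form a smooth family for small
$\varepsilon\geq0$. The symplectic form of the character variety is induced by a smooth $2$-form on $SU(2)^{2g}$, whose
value at the trivial representation is a non-zero multiple of the form of $V$ \cite{We}. After multiplication by
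$\varepsilon^{-2}$, it therefore extends to a symplectic form on $X_0$. By Darboux's theorem with parameters, we may identify
all the $X_\varepsilon$ with one ball in $\R^{6g-6}$.

We take a compactly supported function on $X_0$ which equals $\sum_i(p_i^2+q_i^2)^2$ near the origin, and extend it to an
invariant function with compact support in $V^\circ$. Near the origin and away from the coordinate planes
$p_i=q_i=0$, its time one map on $X_0$ is a non-degenerate integrable twist map. By the KAM theorem (see \cite{Po}),
every symplectic map of a neighborhood of the origin which is sufficiently close to it, in $C^r$ for large $r$,
has a compact invariant set of positive measure there. The complement of this set also has positive measure.
Theorem \ref{thm_dyn} provides $f\in\gamma_k\I$ which induces such a map on $X_\varepsilon$.

The group $\gamma_k\I$ acts non-elementarily on the curve complex of $\Sigma'$, which is hyperbolic. By the usual ping-pong
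argument, there is a finite set $E\subset\gamma_k\I$ such that, for every $f$, some $f\psi$ with $\psi\in E$ is pseudo-Anosov.
Since $\psi_\varepsilon\to\mathrm{id}$ for each $\psi\in E$, we may replace $f$ by $f\psi$ when $\varepsilon$ is small.
\end{proof}

\end{document}
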